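\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
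\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lt}{\otimes^{\cL}}
\newcommand{\tout}{\theta^{out}}
\newcommand{\ton}{\theta^{on}}
\newcommand{\md}{\text{-}\mathrm{mod}}

\begin{document}

\title[Conjugate parabolic subgroups and category $\cO$]
{Conjugate parabolic subgroups and\\ derived equivalences for category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the derived equivalences between blocks of parabolic
category~$\cO$ found by Coulembier and Mazorchuk. It needs no type~$A$ hypothesis:
up to gradable derived equivalence, $\cO^\mu_\lambda$ depends only on the conjugacy
classes of the stabilisers of $\lambda$ and $\mu$. Their description of Ringel duals
follows from a special case. We also reprove their classification of blocks in
type~$A$, with a small correction to its statement.
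\end{abstract}

\maketitle

\noindent\textbf{MSC 2020:} 17B10, 16E35, 18G80

\noindent\textbf{Keywords:} category $\cO$, derived equivalence, Ringel duality,
twisting functor, Rouquier complex

\section{Introduction and main results}

Let $\fg$ be a complex reductive Lie algebra with Weyl group $W$. The integral parts
of the BGG category~$\cO$ and of its parabolic analogues split into categories
$\cO^\mu_\lambda$, labelled by two integral dominant weights. The weight $\lambda$
fixes the central character, and the stabiliser $W_\mu$ of $\mu$ under the dot action
is the Weyl group of the Levi factor. Each $\cO^\mu_\lambda$ is the module category of
a quasi-hereditary Koszul algebra $A^\mu_\lambda$, see \cite{Ba,BGS,So1}. In
\cite{CM2}, Coulembier and Mazorchuk constructed derived equivalences between these
categories which lift to the graded setting, and which they call \emph{gradable}.
This construction underlies their paper, and our purpose is to simplify it.

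Write $S_\lambda$ for the set of simple reflections in $W_\lambda$. Inclusion, followed
by translation out of the wall, gives a functor
\[
\jmath^\mu_\lambda=\tout_\lambda\imath^\mu:\ \cD^b(\cO^\mu_\lambda)\to\cD^b(\cO_0).
\]
This is the functor through which \cite{CM2} regards $\cD^b(\cO^\mu_\lambda)$ as a
(non-full) subcategory of $\cD^b(\cO_0)$. Our main result says that the derived
twisting functors $\cL T_w$ and shuffling functors $\cL C_w$ restrict along it.

\begin{mainthm}\label{thmI}
Let $\lambda,\lambda',\mu,\mu'$ be integral dominant weights and let $w\in W$.
\begin{enumerate}[$($i$)$]
\item If $wS_\mu w^{-1}=S_{\mu'}$, there is a gradable derived equivalence
$\Phi:\cD^b(\cO^\mu_\lambda)\to\cD^b(\cO^{\mu'}_\lambda)$ with
$\jmath^{\mu'}_\lambda\Phi\cong\cL T_w\,\jmath^\mu_\lambda$.
\item If $w^{-1}S_\lambda w=S_{\lambda'}$, there is a gradable derived equivalence
$\Psi:\cD^b(\cO^\mu_\lambda)\to\cD^b(\cO^{\mu}_{\lambda'})$ with
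$\jmath^{\mu}_{\lambda'}\Psi\cong\cL C_w\,\jmath^\mu_\lambda$.
\item If $W_\lambda$ is conjugate to $W_{\lambda'}$ and $W_\mu$ is conjugate to
$W_{\mu'}$, then $\cO^\mu_\lambda$ and $\cO^{\mu'}_{\lambda'}$ are gradable derived
equivalent.
\end{enumerate}
\end{mainthm}

This contains \cite[Theorems C, D and 6.1]{CM2}, see Remark~\ref{remCM}. In those
results the equivalences are built from longest elements of parabolic subgroups of
type~$A$.

Let $w_0$ and $w_0^\mu$ be the longest elements of $W$ and $W_\mu$, and put
$\widehat\nu=-w_0\nu$. The case $w=w_0$ of part~(i) leads to
\cite[Theorems A and 8.1]{CM2}.

\begin{mainthm}\label{thmII}
As a graded algebra, the Ringel dual of $A^\mu_\lambda$ is isomorphic both to
$A^{\widehat\mu}_\lambda$ and to $A^\mu_{\widehat\lambda}$. The Ringel duality functor is
\[
T_{w_0w_0^\mu}\cong\cL_{l(w_0^\mu)}T_{w_0}:\ \cO^\mu_\lambda\to\cO^{\widehat\mu}_\lambda,
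\]
and it sends $\Delta^\mu(\nu)$ to $\nabla^{\widehat\mu}(w_0w_0^\mu\cdot\nu)$. For
$\fg=\mathfrak{sl}(4)$, some block $\cO^\mu_\lambda$ fails to be Ringel self-dual.
\end{mainthm}

Now let $\fg$ be of type $A$ and let $\lambda$ be dominant, but possibly not integral.
The integral Weyl group of $\lambda$ is a product of symmetric groups $S_{n_i}$. The
stabiliser of $\lambda$ meets $S_{n_i}$ in a Young subgroup, and so defines a partition
of~$n_i$. Let $\pi(\lambda)$ be the multiset of those partitions so obtained which have
at least two parts.

\begin{mainthm}\label{thmIII}
For Lie algebras $\fg,\fg'$ of type $A$ with dominant weights $\lambda,\lambda'$, the
following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item The blocks $\cO_\lambda(\fg)$ and $\cO_{\lambda'}(\fg')$ are gradable derived
equivalent.
\item Their centres are isomorphic as graded algebras.
\item $\pi(\lambda)=\pi(\lambda')$.
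\end{enumerate}
\end{mainthm}

This is \cite[Theorems B and 7.1]{CM2}, except that partitions with one part are not
discarded there. They have to be, since $\cO_{-\rho}$ is the category of vector spaces
for every $\mathfrak{sl}(n)$.

The construction in \cite{CM2} first produces a tilting module in a singular block. It
then passes to the parabolic setting by means of derived Zuckerman functors, lifts the
result to graded modules, and reaches twisting functors through Koszul duality. Along
the way it needs a singular and parabolic form of the Koszul duality between
translation and Zuckerman functors. We use neither Zuckerman functors nor Koszul
duality, but two independent observations.
\begin{itemize}
\item If $w$ is \emph{shortest} in $wW_\mu$, then parabolic Verma modules are free over
the algebra which defines $T_w$, and hence acyclic. Part~(i) then follows from one
adjunction.
\item Translation out of a wall is a free base change, so it preserves
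indecomposability of complexes of Soergel bimodules. Part~(ii) then follows from the
braid relations and the Krull--Schmidt theorem, for all $\mu$ at once.
\end{itemize}
In both cases the equivalence is graded from the start.

For $\mathfrak{sl}(n)$, cases of Theorem~\ref{thmI} go back to Khovanov \cite{Kv} and to
Chuang and Rouquier \cite{CR}. Losev's cross-walling equivalences \cite{Lo} are a
counterpart of part~(i) for symplectic resolutions. The identity in
Proposition~\ref{propshuf} is modelled on the fork-slide relation for Rickard complexes
in type~$A$, see \cite{HRW}, and relations like the one in Lemma~\ref{lemconj} are
familiar in that setting. Related work in preparation by Brundan, Elias and Patimo, on
singular Rouquier complexes, is announced in \cite{BSW}. Ringel self-duality of the whole
parabolic category is due to Soergel \cite{So3}, and another route to the Ringel duals of
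blocks, through \cite{GGOR}, is recorded in \cite[Section~8.1]{CM2}. We recognise tilting
modules as translates of one simple module, as is done for regular blocks in
\cite{MS3,KiM}.

Section~\ref{secprel} lists the known results we use. The two halves of
Theorem~\ref{thmI} are proved in Sections~\ref{sectwist} and~\ref{secshuf}.
Sections~\ref{secclass} and~\ref{secringel} contain the applications,
Theorems~\ref{thmIII} and~\ref{thmII}. No result of \cite{CM2} is used in the proofs.

\section{Preliminaries}\label{secprel}

The ground field is $\mC$. The centre of $\fg$ acts by scalars on each block, so we
assume that $\fg=\fn^-\oplus\fh\oplus\fn^+$ is semisimple. Dominance refers to the dot
action.

\subsection{Parabolic category $\cO$ and its grading}

Our general reference is \cite{Hu}. Let $\fq_\mu\supset\fh\oplus\fn^+$ be the parabolic
subalgebra whose Levi factor has Weyl group $W_\mu$, and let $\Sigma^+_\mu$ be the set of
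positive roots of that Levi factor. The locally $\fq_\mu$-finite modules in $\cO_\lambda$
form the Serre subcategory $\cO^\mu_\lambda$. It is stable under the usual duality $\dd$,
and we denote its inclusion by $\imath^\mu$. Its projective objects are filtered by the
parabolic Verma modules $\Delta^\mu(\nu)$, whose characters are
\begin{equation}\label{eqchar}
\ch\Delta^\mu(\nu)=\sum_{u\in W_\mu}(-1)^{l(u)}\ch\Delta(u\cdot\nu).
\end{equation}
We put $\nabla^\mu(\nu)=\dd\Delta^\mu(\nu)$. A \emph{q.h.\ tilting module} is a module
with both a $\Delta^\mu$-flag and a $\nabla^\mu$-flag.

We identify $\cO^\mu_\lambda$ with $A^\mu_\lambda\md$, where $A^\mu_\lambda$ is basic.
This algebra has finite global dimension and is a graded quotient of the algebra
$A_\lambda$ of $\cO_\lambda$. The gradings are Koszul \cite{Ba,BGS}, and a Koszul grading
is unique up to isomorphism \cite[Corollary~2.5.2]{BGS}. A \emph{gradable derived
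equivalence} is a triangulated equivalence of bounded derived categories which lifts to
an equivalence of the graded derived categories commuting with the grading shift
$\langle1\rangle$.

\subsection{Twisting functors}

Arkhipov's twisting functors $T_w$, for $w\in W$, are right exact endofunctors of each
integral block $\cO_\lambda$. They have the following standard properties.
\begin{enumerate}[(T1)]
\item Let $N_w=U(\fn^-\cap w^{-1}(\fn^+))$, with graded dual $N_w^*$. As a vector space,
$T_wM$ is naturally isomorphic to $N_w^*\otimes_{N_w}M$. Moreover,
$\ch T_w\Delta(\nu)=\ch\Delta(w\cdot\nu)$. See \cite[Section~6]{AL} and
\cite[Section~2]{AS}.
\item We have $\cL T_{xy}\cong\cL T_x\,\cL T_y$ if $l(xy)=l(x)+l(y)$. Both $T_w$ and
$\cL T_w$ commute with tensoring by finite dimensional modules, and hence with
translation functors. See \cite[Sections~2 and~3]{AS}.
\item The functor $\cL T_w$ is an auto-equivalence of $\cD^b(\cO_\lambda)$, with inverse
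$\dd\,\cL T_{w^{-1}}\dd$. See \cite[Section~4]{AS}, and \cite{KhM} and
\cite[Section~5]{CM1} for singular $\lambda$.
\item The functor $T_w$ has a graded lift, so $T_w\cong Y_w\otimes_{A_\lambda}-$ for a
graded bimodule $Y_w$. See \cite{KhM} and \cite[Section~8]{MS4}.
\item If $s\in S_\mu$ and $M\in\cO^\mu_\lambda$, then $\cL_1T_sM\cong M$ naturally, and
$\cL_iT_sM=0$ for $i\ne1$. See \cite[Theorem~1]{MS2}.
\end{enumerate}
Property (T5) holds in every block for the following reason. Let $U_f$ be the
localisation of $U=U(\fg)$ at the negative root vector $f$ belonging to $s$. Then $T_s$ is
$(U_f/U)\otimes_U-$, followed by the twist by an inner automorphism lifting $s$. The
complex $U\to U_f$ is a flat resolution of $U_f/U$, and $U_f\otimes_UM=0$. The twist is
undone by the operator $\exp(e)\exp(-f)\exp(e)$ on~$M$, where $e$ and $f$ belong to an
$\mathfrak{sl}(2)$-triple.

\subsection{Soergel bimodules and shuffling functors}\label{secbimod}

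Let $R=S(\fh)$, with $\fh$ in degree~$2$, and let $R^\lambda=R^{W_\lambda}$. We write
$\tout_\lambda$ for $R$ as an $R$-$R^\lambda$-bimodule, and $\ton_\lambda$ for $R$ as an
$R^\lambda$-$R$-bimodule. Tensor products are written as juxtaposition. Put
\[
\theta_\lambda=\tout_\lambda\ton_\lambda=R\otimes_{R^\lambda}R,
\]
and write $\theta_s$ for this bimodule when $S_\lambda=\{s\}$. As $R$ is free over
$R^\lambda$, we have
\begin{equation}\label{eqfree}
\ton_\lambda\tout_\lambda\cong\bigoplus_{u\in W_\lambda}R^\lambda\langle2l(u)\rangle.
\end{equation}
Let $\cS(\lambda,\kappa)$ be the category of graded $R^\kappa$-$R^\lambda$-bimodules
obtained from tensor products of the various $\tout_\nu$ and $\ton_\nu$ by taking grading
shifts, finite direct sums and direct summands. Its bounded homotopy category
$\cK(\lambda,\kappa)$ is Krull--Schmidt. We need three facts.
\begin{enumerate}[(S1)]
\item Soergel's functor $\mV_\lambda:\cO_\lambda\to R^\lambda\md$ is fully faithful on
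projective modules, and it induces the grading on $A_\lambda$. It turns translation out of
and onto the wall into tensoring with $\tout_\lambda$ and $\ton_\lambda$. See
\cite[Struktursatz~9 and Theorem~10]{So1} and \cite{BGS,St}.
\item Up to shift, the indecomposable summands of products of the $\theta_s$ with
$s\in S_\lambda$ are labelled by the elements $x\in W_\lambda$. The shortest product in
which the summand labelled $x$ occurs has $l(x)$ factors. The summand labelled
$w_0^\lambda$ is $\theta_\lambda$. See \cite{So2}.
\item Let $F_s\in\cK(0,0)$ be the complex $R\langle2\rangle\to\theta_s$, with $\theta_s$ in
position zero. The differential is the adjunction map
$1\mapsto\alpha_s^\vee\otimes1+1\otimes\alpha_s^\vee$. The complexes $F_s$ are invertible
and satisfy the braid relations. See \cite[Section~9]{Ro}.
\end{enumerate}
By (S1), a bimodule in $\cS(\lambda,\kappa)$ defines a functor between the categories of
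projective modules, graded or not, in $\cO_\lambda$ and $\cO_\kappa$. This is compatible
with bimodule maps and with tensor products. The right exact extension of this functor is
a summand of a sum of compositions of translation functors, so it is exact and maps
$\cO^\mu_\lambda$ to $\cO^\mu_\kappa$. By taking total complexes, an object of
$\cK(\lambda,\kappa)$ therefore gives, for every $\mu$, a triangulated functor
$\cD^b(\cO^\mu_\lambda)\to\cD^b(\cO^\mu_\kappa)$ together with a graded lift. These
functors commute with $\imath^\mu$, and tensor product corresponds to composition.

For a reduced expression $w=s_1\cdots s_m$, put $F_w=F_{s_m}\cdots F_{s_1}$. On
$\cD^b(\cO_0)$, the complex $F_w$ acts as the derived shuffling functor
$\cL C_w\cong\cL C_{s_m}\cdots\cL C_{s_1}$, see \cite[Section~5]{MS1}.

\section{Twisting and parabolic subcategories}\label{sectwist}

Theorem~\ref{thmI}(i) will be reduced to the following statement.

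\begin{proposition}\label{proptwist}
Let $v\in W$ satisfy $v\Sigma^+_\mu=\Sigma^+_{\mu'}$. Then $T_v$ restricts to a functor
$\cO^\mu_\lambda\to\cO^{\mu'}_\lambda$. The left derived functor $\Phi_v$ of this
restriction is a gradable derived equivalence, and
$\imath^{\mu'}\Phi_v\cong\cL T_v\,\imath^\mu$.
\end{proposition}

We need two lemmata. The first is a general criterion for a derived equivalence to pass
to quotient algebras.

\begin{lemma}\label{lemrestr}
Let $A$ be a finite dimensional graded algebra with graded quotients $B=A/J$ and
$B'=A/J'$, all three of finite global dimension. Let $Y$ be a finite dimensional graded
bimodule such that $G=Y\Lt_A-$ is an auto-equivalence of $\cD^b(A\md)$. Assume that
$G(B)$ is a $B'$-module and that $G^{-1}(B'^*)$ is a $B$-module, both in position zero.

Then $YJ=J'Y$, and the graded $B'$-$B$-bimodule $X=Y/YJ$ defines a gradable derived
equivalence $X\Lt_B-$. Restriction to $A$ intertwines this equivalence with $G$.
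\end{lemma}

\begin{proof}
The first assumption says that $Y\Lt_AB=Y/YJ$ and $J'Y\subset YJ$. Since
\[
G^{-1}(B'^*)=\RHom_A(Y,B'^*)=(B'\Lt_AY)^*,
\]
the second says that $B'\Lt_AY=Y/J'Y$ and $YJ\subset J'Y$. Hence
$Y\Lt_AB=X=B'\Lt_AY$, and adjunction gives
\[
\RHom_{B'}(X,X)\cong\RHom_A(Y,X)=\RHom_A(GA,GB)\cong\RHom_A(A,B)=B.
\]
Under these isomorphisms, $b\in B$ corresponds to right multiplication by $b$ on $X$.

The module $Y=GA$ generates $\cD^b(A\md)$ as a thick subcategory. Applying $B'\Lt_A-$, we
see that $B'$ lies in the thick subcategory generated by $X$. Thus $X$ is a generalised
tilting $B'$-module with endomorphism algebra $B^{\mathrm{opp}}$, and $X\Lt_B-$ is an
equivalence by \cite[Theorem~III.2.10]{Ha}.

As $X$ is graded, $X\Lt_B-$ and $\RHom_{B'}(X,-)$ also form an adjoint pair between the
graded derived categories. The unit and counit are isomorphisms, because they become so
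when the grading is forgotten.

Finally, projective $B$-modules are acyclic for $Y\otimes_A-$. So for a bounded complex
$M$ of such modules we have $GM\cong Y\otimes_AM=X\otimes_BM$, naturally in~$M$.
\end{proof}

\begin{lemma}\label{lemacyc}
Suppose that $v\Sigma^+_\mu=\Sigma^+_{\mu'}$. Then $\cL_iT_v\Delta^\mu(\nu)=0$ for $i>0$,
and $\ch T_v\Delta^\mu(\nu)=\ch\Delta^{\mu'}(v\cdot\nu)$. Consequently, $\cL T_v$ sends
each projective object of $\cO^\mu_\lambda$ to a module in $\cO^{\mu'}_\lambda$.
\end{lemma}

\begin{proof}
Projective objects of $\cO_\lambda$ are free over $U(\fn^-)$, and hence over $N_v$. So
(T1) gives $\cL_iT_vM\cong\Tor_i^{N_v}(N_v^*,M)$. By assumption,
$\fn^-\cap v^{-1}(\fn^+)$ contains no root space of the Levi factor of $\fq_\mu$. It
therefore lies in the nilradical $\fu^-$ of the opposite parabolic subalgebra. The module
$\Delta^\mu(\nu)$ is free over $U(\fu^-)$, hence over $N_v$, and so it is acyclic.

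Verma modules are acyclic for the same reason. Thus \eqref{eqchar} and (T1) give
\[
\ch T_v\Delta^\mu(\nu)=\sum_{u\in W_\mu}(-1)^{l(u)}\ch\Delta(vu\cdot\nu)
=\ch\Delta^{\mu'}(v\cdot\nu).
\]
Here we use that $vW_\mu v^{-1}=W_{\mu'}$ and that $v(\nu+\rho)$ pairs positively with
$\Sigma^+_{\mu'}$. The character of a module determines its composition factors, and so
decides whether it belongs to $\cO^{\mu'}_\lambda$. The last claim now follows by
induction along a $\Delta^\mu$-flag.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proptwist}]
We apply Lemma~\ref{lemrestr} with $A=A_\lambda$, $B=A^\mu_\lambda$,
$B'=A^{\mu'}_\lambda$ and $Y=Y_v$. Its first assumption is Lemma~\ref{lemacyc} for $v$.
By (T3) we have $G^{-1}(B'^*)\cong\dd\,\cL T_{v^{-1}}(B')$, so its second assumption is
Lemma~\ref{lemacyc} for $v^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmI}(i)]
Write $w=vu$, with $v$ shortest in $wW_\mu$ and $u\in W_\mu$. Then $v\Sigma_\mu^+$
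consists of positive roots and $vW_\mu v^{-1}=W_{\mu'}$, so
$v\Sigma^+_\mu=\Sigma^+_{\mu'}$.

Let $s\in S_\mu$. By (T5), the only cohomology of the complex of bimodules
$Y_s\Lt_{A_\lambda}A^\mu_\lambda$ is the bimodule $A^\mu_\lambda$ in position $-1$. Hence
$\cL T_s\,\imath^\mu\cong\imath^\mu[1]$. By (T2) and Proposition~\ref{proptwist},
\begin{equation}\label{eqshift}
\cL T_w\,\imath^\mu\cong\cL T_v\,\imath^\mu[l(u)]\cong\imath^{\mu'}\Phi_v[l(u)].
\end{equation}
As $\cL T_w$ commutes with $\tout_\lambda$, we can take $\Phi=\Phi_v[l(u)]$.
\end{proof}

\section{Shuffling and translation out of the wall}\label{secshuf}

We prove Theorem~\ref{thmI}(ii) at the level of bimodules, where $\mu$ plays no role.

\begin{proposition}\label{propshuf}
If $w^{-1}S_\lambda w=S_{\lambda'}$, there is an invertible complex
$\Psi\in\cK(\lambda,\lambda')$ such that $F_w\tout_\lambda\cong\tout_{\lambda'}\Psi$.
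\end{proposition}

Again we need two lemmata.

\begin{lemma}\label{lemconj}
If $w^{-1}S_\lambda w=S_{\lambda'}$, then $F_w\theta_\lambda\cong\theta_{\lambda'}F_w$, up
to a grading shift.
\end{lemma}

\begin{proof}
Conjugation $c=F_w(-)F_w^{-1}$ is a triangulated auto-equivalence of $\cK(0,0)$ which
respects tensor products and grading shifts. Take $t\in S_\lambda$ and put $s=w^{-1}tw$
and $y=tw=ws$. If $l(y)>l(w)$, then $F_wF_t\cong F_y\cong F_sF_w$. Otherwise
$F_wF_t\cong F_sF_yF_t\cong F_sF_w$. In both cases $c(F_t)\cong F_s$.

There is a distinguished triangle
\[
\theta_t\longrightarrow F_t\overset{p_t}{\longrightarrow}R\langle2\rangle[1]
\longrightarrow\theta_t[1].
\]
The degree zero endomorphisms of the bimodule $R$ are scalars, so $p_t$ spans
$\Hom(F_t,R\langle2\rangle[1])$. The same holds for $s$. Hence $c(p_t)$ is identified with
a non-zero multiple of $p_s$, and comparing cones gives $c(\theta_t)\cong\theta_s$.

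It follows that, for each $k$, the functor $c$ matches the summands of $k$-fold products
of the $\theta_t$, for $t\in S_\lambda$, with the summands of $k$-fold products of the
$\theta_s$, for $s\in S_{\lambda'}$. By (S2), $\theta_\lambda$ and $\theta_{\lambda'}$ are,
up to shift, the unique indecomposable summands which need the largest number of factors.
So they correspond under~$c$.
\end{proof}

\begin{lemma}\label{lemKS}
Let $H,H'\in\cK(\lambda,\kappa)$.
\begin{enumerate}[$($a$)$]
\item If $H$ is indecomposable, then so is $\tout_\kappa H$.
\item If $\tout_\kappa H\cong\tout_\kappa H'$, then $H\cong H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Krull--Schmidt property, the split Grothendieck group of $\cK(\lambda,\kappa)$ is a
free $\mathbb{Z}[q^{\pm1}]$-module, with $q=\langle1\rangle$, and objects are determined
by their classes. By \eqref{eqfree}, $\ton_\kappa\tout_\kappa$ acts on this group as a
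non-zero polynomial. This proves (b).

For (a), let $E$ be the graded algebra of endomorphisms of $H$ of all internal degrees,
modulo homotopy. It is bounded below, $E_0$ is local, and $R^\kappa$ acts on it centrally.
Since $R$ is commutative and free of finite rank over $R^\kappa$, the corresponding algebra
for $\tout_\kappa H=R\otimes_{R^\kappa}H$ is $E'=R\otimes_{R^\kappa}E\neq0$. The ideal
$(R_+E')_0$ of $E'_0$ is nilpotent, because $(R_+^mE')_0=0$ for large $m$. The quotient of
$E'_0$ by this ideal is a quotient of $E_0$. Hence $E'_0$ is local.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propshuf}]
By \eqref{eqfree}, $F_w\tout_\lambda$ is a summand of $F_w\theta_\lambda\tout_\lambda$. By
Lemma~\ref{lemconj}, the latter is isomorphic to $\tout_{\lambda'}H$, where $H$ is a
grading shift of $\ton_{\lambda'}F_w\tout_\lambda$. By Lemma~\ref{lemKS}(a) and the
Krull--Schmidt property, every summand of $\tout_{\lambda'}H$ is isomorphic to
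$\tout_{\lambda'}\Psi$ for a summand $\Psi$ of $H$. This gives $\Psi$ with
$F_w\tout_\lambda\cong\tout_{\lambda'}\Psi$.

The same argument for the complex $F_w^{-1}$ gives $\Psi'\in\cK(\lambda',\lambda)$ with
$F_w^{-1}\tout_{\lambda'}\cong\tout_\lambda\Psi'$. Then
\[
\tout_\lambda\Psi'\Psi\cong F_w^{-1}\tout_{\lambda'}\Psi\cong
F_w^{-1}F_w\tout_\lambda\cong\tout_\lambda,
\]
so $\Psi'\Psi\cong R^\lambda$ by Lemma~\ref{lemKS}(b). In the same way,
$\Psi\Psi'\cong R^{\lambda'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmI}(ii) and (iii)]
For (ii), let $\Psi$ and its inverse act on the graded and ungraded derived categories of
$\cO^\mu_\lambda$ and $\cO^\mu_{\lambda'}$, as in Subsection~\ref{secbimod}. They act as
mutually inverse equivalences, and
\[
\tout_{\lambda'}\imath^\mu\Psi\cong\tout_{\lambda'}\Psi\imath^\mu
\cong\cL C_w\,\tout_\lambda\imath^\mu.
\]
For (iii), suppose that $wW_\mu w^{-1}=W_{\mu'}$. The shortest element $v$ of $wW_\mu$ maps
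$\Sigma^+_\mu$ onto $\Sigma^+_{\mu'}$, so $vS_\mu v^{-1}=S_{\mu'}$. The same applies to
$\lambda$ and $\lambda'$. Now compose the equivalences from (i) and (ii).
\end{proof}

\begin{remark}\label{remCM}
Let $W_\nu^\dagger$ be generated by the simple reflections orthogonal to $W_\nu$. If
$W_\mu\subset W_\nu\times W_\nu^\dagger$, then $w_0^\nu S_\mu w_0^\nu$ consists of simple
reflections, so it equals $S_{\mu'}$ for some $\mu'$. The same holds for $\lambda$. Thus
\cite[Theorem~D]{CM2} is the case $w=w_0^\nu$ of parts (i) and (ii).

The groups $S_p$, for $p\ge2$, are directly indecomposable and pairwise non-isomorphic. By
the Krull--Schmidt theorem for finite groups, isomorphic Young subgroups of $S_n$ thus
belong to the same partition, and are conjugate. Hence \cite[Theorem~C]{CM2} follows from
part (iii). So does \cite[Theorem~6.1]{CM2}, which compares subgroups $G_1\times G_2$ and
$G_1'\times G_2$, where $G_1\cong G_1'$ are Young subgroups of some $W_\nu\cong S_n$ and
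$G_2\subset W_\nu^\dagger$.
\end{remark}

\section{Classifying the blocks in type $A$}\label{secclass}

In this section we prove Theorem~\ref{thmIII}. We halve all degrees, so that variables
have degree one.

For a partition $p=(p_1\ge\dots\ge p_k)$ of $n$, let $H_p$ be the algebra of
$S_{p_1}\times\dots\times S_{p_k}$-invariant polynomials in $n$ variables, modulo the ideal
generated by the symmetric polynomials of positive degree. Call the first $p_1$ variables
$y_j$, and the remaining ones $x_i$. The relations say that
\[
\prod_j(1-y_jt)\equiv\prod_i(1-x_it)^{-1}=\sum_{a\ge0}h_a(x)t^a\pmod{t^{n+1}},
\]
where $h_a$ is the complete symmetric polynomial of degree $a$. Eliminating the elementary
symmetric polynomials in the $y_j$, we obtain
\begin{equation}\label{eqpres}
H_p=Q_p/(h_{p_1+1},\dots,h_n),\qquad Q_p=\mC[x]^{S_{p_2}\times\dots\times S_{p_k}}.
\end{equation}
Here $Q_p$ is a polynomial ring with $\#\{j\ge2\mid p_j\ge a\}$ generators of degree $a$.
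All generators have degree at most $p_1$, so the relations lie in $(Q_p)_+^2$.

\begin{proposition}\label{propcentre}
Let $p^1,\dots,p^r$ be partitions with at least two parts each. Up to order, they are
determined by the graded algebra $H=H_{p^1}\otimes\dots\otimes H_{p^r}$.
\end{proposition}

Hilbert series are not enough for this, since $H_{(1,1,1)}$ and
$H_{(1,1)}\otimes H_{(2,1)}$ have the same one. We use the critical points of the lowest
relations instead. The next lemma, and the recursion which proves it, are known from the
study of regular sequences of symmetric polynomials, cf.\ \cite{KuM}.

\begin{lemma}\label{lemcrit}
For $d\ge1$, the polynomial $h_d$ has no critical point in $\mC^m\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $x$ is one. After deleting variables, we may assume that all $x_i\ne0$. The
generating function gives $\partial_ih_a=h_{a-1}+x_i\partial_ih_{a-1}$. By Euler's identity,
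it follows that $\sum_i\partial_ih_a=(m+a-1)h_{a-1}$. So if $x$ is critical for $h_a$, with
$a\ge1$, then $h_{a-1}(x)=0$ and $x$ is critical for $h_{a-1}$. Descending from $a=d$, we
reach the contradiction $h_0(x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcentre}]
We use induction on $r$, noting that $r=0$ if and only if $H=\mC$. By \eqref{eqpres}, we
have $H=Q/I$, where $Q=\bigotimes_iQ_{p^i}$ and $I\subset Q_+^2$. Let $H'=Q'/I'$ be defined
in the same way from partitions $q^j$. A graded isomorphism $H\to H'$ lifts to a graded
homomorphism $\varphi:Q\to Q'$. This is bijective on $Q_+/Q_+^2$, so it is an isomorphism,
and $\varphi(I)=I'$.

Let $d$ be minimal with $I_d\ne0$. Then $I_d$ is spanned by the elements
$f_i=h_d\in Q_{p^i}$, for those $i$ with $p^i_1=d-1$. As a function on the affine space
$\operatorname{Spec}Q_{p^i}$, the element $f_i$ is critical at the origin. It has no other
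critical point, by Lemma~\ref{lemcrit} and the chain rule. Put $\fm_i=(Q_{p^i})_+Q$. The
critical locus of $\sum_ia_if_i$ in $\operatorname{Spec}Q$ thus has vanishing ideal
$\sum_{a_i\ne0}\fm_i$. Among the ideals attached in this way to non-zero elements of $I_d$,
the minimal ones are the $\fm_i$ with $p^i_1=d-1$.

Therefore $\varphi(\fm_i)=\fm'_j$ for some $i$ and $j$ with $p^i_1=q^j_1=d-1$. The graded
space $\fm_i/Q_+\fm_i$ records the degrees of the generators of $Q_{p^i}$, and hence the
other parts of $p^i$. So $p^i=q^j$. Moreover, $\varphi$ induces an isomorphism
$Q/(I+\fm_i)\cong Q'/(I'+\fm'_j)$ between the tensor products of the remaining factors, to
which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIII}]
By \cite[Theorem~11]{So1}, a block depends only on its integral Weyl group, as a Coxeter
system, together with the stabiliser of $\lambda$. So we may assume that
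$\fg=\bigoplus_i\mathfrak{sl}(n_i)$ and that $\lambda$ is integral. Then $A_\lambda$ is the
tensor product of the algebras belonging to the summands. A summand whose partition has
one part contributes the factor $\mC$, and we delete it. We treat $\lambda'$ in the same
way.

If (c) holds, we now have two blocks for the same Lie algebra, with conjugate stabilisers.
So (a) follows from Theorem~\ref{thmI}(iii).

If (a) holds, the image of $A_\lambda$ is a graded tilting complex $M$ over $A_{\lambda'}$,
with $\End(M)\cong A_\lambda^{\mathrm{opp}}$ as graded algebras. Through its action on $M$,
the centre of $A_{\lambda'}$ maps isomorphically onto the centre of $\End(M)$, see
\cite[Proposition~9.2]{Rk}. This map preserves degrees, which gives (b).

By \cite[Endomorphismensatz~7 and Struktursatz~9]{So1}, the centre of $A_\lambda$ is the
graded algebra of $W_\lambda$-invariants in the coinvariant algebra. This is
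$\bigotimes_{p\in\pi(\lambda)}H_p$, so (b) implies (c) by Proposition~\ref{propcentre}.
\end{proof}

\section{Ringel duals of blocks}\label{secringel}

The two subsections below together prove Theorem~\ref{thmII}.

\subsection{The Ringel duality functor}

Recall from \cite{Rg} that the characteristic tilting module $T$ of a quasi-hereditary
algebra $B$ is the sum of the indecomposable q.h.\ tilting modules, of which there is one
for each simple module. A module $M$ has a costandard flag if and only if
$\Ext^{>0}_B(T,M)=0$. The Ringel dual of $B$ is $\End_B(T)^{\mathrm{opp}}$, and the Ringel
duality functor is $\Hom_B(-,T)^*\cong T^*\otimes_B-$.

Put $v=w_0w_0^\mu$, $B=A^\mu_\lambda$ and $B'=A^{\widehat\mu}_\lambda$. Then
$v\Sigma^+_\mu=\Sigma^+_{\widehat\mu}$. By Section~\ref{sectwist}, the functor $T_v$ is
given on $\cO^\mu_\lambda$ by $X\otimes_B-$, for a graded tilting $B'$-$B$-bimodule $X$. By
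\eqref{eqshift}, it agrees there with $\cL_{l(w_0^\mu)}T_{w_0}$.

The weight $v\cdot0=w_0^{\widehat\mu}w_0\cdot0$ is minimal among the highest weights in
$\cO^{\widehat\mu}_0$. So $\Delta^{\widehat\mu}(v\cdot0)$ is simple, and hence q.h.\ tilting.
By Lemma~\ref{lemacyc}, $T_v\Delta^\mu(0)$ has the character of this simple module, and is
therefore isomorphic to it. Every projective object of $\cO^\mu_\lambda$ is a summand of
$E\otimes\Delta^\mu(0)$ for some finite dimensional module $E$. (This is
\cite[Theorem~3.3]{BG} in $\cO$, and passes to maximal locally $\fq_\mu$-finite quotients.)
Tensoring with $E$ commutes with $T_v$ and preserves q.h.\ tilting modules. Hence the
$B'$-module $X=T_vB$ is q.h.\ tilting.

The same argument for $v^{-1}=w_0w_0^{\widehat\mu}$ shows that the $B$-module
$X^*\cong\dd\,T_{v^{-1}}B'$ is q.h.\ tilting. The modules $X=\Phi_v(B)$ and
$X^*=\Phi_v^{-1}(B'^*)$ are basic, and have as many indecomposable summands as there are
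simple modules. So they are the characteristic tilting modules of $B'$ and $B$. Taking
$T=X^*$, we find that the Ringel dual of $B$ is $B'$, and that the Ringel duality functor
is $X\otimes_B-=T_v$.

As $\Phi_v$ is an equivalence, we have
\[
\Ext^{>0}_{B'}(X,T_v\Delta^\mu(\nu))\cong\Ext^{>0}_B(B,\Delta^\mu(\nu))=0.
\]
Thus $T_v\Delta^\mu(\nu)$ has a costandard flag. By its character, it is
$\nabla^{\widehat\mu}(v\cdot\nu)$.

The isomorphism $B'\cong\End_B(X^*)^{\mathrm{opp}}$ is graded. The usual grading on the
Ringel dual is defined by the self-dual graded lifts $M_i$ of the indecomposable q.h.\
tilting modules, and it is the same grading. Indeed, write
$X^*=\bigoplus_iM_i\langle a_i\rangle$. The graded dimension of $\Hom(M_i,M_j)$ is symmetric
in $i$ and $j$, by self-duality. So is that of
$\Hom(M_i\langle a_i\rangle,M_j\langle a_j\rangle)$, because the duality $\dd$ makes the
graded Cartan matrix of $B'$ symmetric. Hence $a_i=a_j$ whenever $\Hom(M_i,M_j)\ne0$.

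Finally, the diagram automorphism of $\fg$ defined by $-w_0$ identifies
$\cO^{\widehat\mu}_\lambda$ with $\cO^\mu_{\widehat\lambda}$. By uniqueness of the Koszul
grading, $A^{\widehat\mu}_\lambda\cong A^\mu_{\widehat\lambda}$ as graded algebras.

\subsection{Failure of self-duality for $\mathfrak{sl}(4)$}

We use the block from \cite[Section~8.4]{CM2}, but compare lengths of projective modules
instead of quivers. We record a weight $\nu$ by the coordinates of $\nu+\rho$, up to a common
constant. Take $\lambda=2100$ and $S_\mu=\{s_1\}$, so that $S_{\widehat\mu}=\{s_3\}$. The
highest weights of the simple modules are
\begin{align*}
\cO^\mu_\lambda:&\quad 2100,\ 2010,\ 2001,\ 1020,\ 1002;\\
\cO^{\widehat\mu}_\lambda:&\quad 2010,\ 1020,\ 0210,\ 0120,\ 0021.
\end{align*}
For $x\le y$ in $S_4$, the Kazhdan--Lusztig polynomial $P_{x,y}$ equals $1$ unless $y$ is
$3412$ or $4231$. Only the second of these is longest in its coset $yW_\lambda$. It labels
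$L(0102)$, which is in neither list. So each listed simple module occurs in a Verma module
with multiplicity $1$ or $0$, as prescribed by the Bruhat order. Formula \eqref{eqchar} now
gives
\begin{align*}
[\Delta^\mu(2100)]&=[L(2100)]+[L(2010)]+[L(2001)],\\
[\Delta^{\widehat\mu}(2010)]&=[L(2010)]+[L(1020)]+[L(0210)]+[L(0120)],\\
[\Delta^{\widehat\mu}(1020)]&=[L(1020)]+[L(0120)]+[L(0021)],\\
[\Delta^{\widehat\mu}(0120)]&=[L(0120)]+[L(0021)].
\end{align*}
In particular, $\cO^{\widehat\mu}_\lambda$ is indecomposable, and so is the derived equivalent
category $\cO^\mu_\lambda$. The module $\Delta^\mu(2100)$ is projective in $\cO^\mu_\lambda$
and has length $3$. By BGG reciprocity, the standard flag of an indecomposable projective
object of $\cO^{\widehat\mu}_\lambda$ contains $\Delta^{\widehat\mu}(2010)$, or contains both
$\Delta^{\widehat\mu}(1020)$ and $\Delta^{\widehat\mu}(0120)$. Its length is therefore at
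least $4$. Hence $\cO^\mu_\lambda$ is not equivalent to its Ringel dual
$\cO^{\widehat\mu}_\lambda$, and the proof of Theorem~\ref{thmII} is complete.\qed

\end{document}
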